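\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gs}{\Gamma_{\mathrm{s}}}
\newcommand{\Gc}{\Gamma_{\mathrm{c}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\begin{document}
\title{The Expected Distortion of Binary Joint Source-Channel Coding from Small to Large Bandwidth Mismatch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sending $m$ uniform bits over $n$ uses of a binary symmetric channel with capacity $C$ and dispersion $V$, under expected Hamming distortion. Kochman, Ordentlich and Polyanskiy showed that for a fixed ratio $n/m>1$ the optimal distortion $D^*$ exceeds a positive Shannon limit by $\Omega(n^{-1/2})$. For $n=m$ there is no gap. We find the redundancy $nC-mR(D^*)$ up to a factor $1+o(1)$, uniformly over all pairs with $nC\le m\log 2$, as $n$ and the size of the mismatch $r=n-m$ grow. It is $(\frac92C^2r^2\log|r|)^{1/3}-C^2r^2/(2Vn)$ up to an explicit threshold $|r|\asymp n^{3/4}\log^{1/4}n$, and $\sqrt{Vn\log n}$ beyond it. For biased sources we find the leading term at every fixed ratio with positive limiting distortion. This includes the ratio at which source and channel are partially matched, where the constant drops to a smaller positive value.
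\end{abstract}

\section{Introduction}

The cost of finite blocklength in joint source-channel coding (JSCC) is well understood when performance is measured by the excess-distortion probability~\cite{wik11,kv13}. Expected distortion is harder, because a code may offset what it loses on bad channel realizations by what it gains on good ones. Uncoded transmission does this perfectly when the source and the channel are matched~\cite{grv03}. This paper determines, for binary sources and the binary symmetric channel (BSC), how much of that benefit survives when the match is approximate or partial.

Specifically, let $m$ source symbols be sent over $n=\rho m$ channel uses, and let $\Delta_n^*$ be the gap between the least expected distortion and its asymptotic value. Over a noiseless channel $\Delta_n^*=\OO(\log n/n)$~\cite{zyw97}. Over a noisy one, separation gives $\OO(\sqrt{\log n/n})$, a bound that goes back to Pilc~\cite{pilc68}. The closest earlier work is that of Kochman, Ordentlich and Polyanskiy~\cite{kop20}. They proved $\Delta_n^*=\Omega(n^{-1/2})$ for uniform bits over a BSC when $\rho>1$ and the limiting distortion is positive. Their proof reduces the problem to source broadcast and extends the outer bounds of~\cite{rfz06,kc16}; see also~\cite{rp19}. It does not apply to $\rho<1$, and it does not describe the transition to $\rho=1$, where the gap vanishes.

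We let $m$ and $n$ vary freely and find the gap, with its constant, uniformly in both. When the mismatch $r=n-m$ is small, the optimal strategy is to protect about $|r|^{4/3}$ symbols by a digital code and to send the rest uncoded. The total loss is then of order $|r|^{2/3}\log^{1/3}|r|$, however large $n$ is. Hybrid digital-analog schemes are familiar~\cite{mp02}. The main contribution here is the converse.

Our approach is to prove that every good code has this hybrid form. Apart from a controlled number of exceptions, each channel symbol is either decodable or an uncoded copy of one source bit. The number of exceptions does not depend on $m$ or $n$, which is essential when almost all symbols are uncoded. The proof compares the source with a second sample from the decoder's posterior, using the symmetry known as the Nishimori identity~\cite{nish01}. It also uses the isoperimetric and influence methods of~\cite{tal93,kkl88}, in semigroup form~\cite{cl12}, and its conclusion is in the spirit of~\cite{fkn02}. We then show that decodable symbols force the channel output away from the uniform law. This step is a form of the area theorem~\cite{mmru09}; the output divergence of good codes was studied in~\cite{pv14}.

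Section~\ref{sec:main} states the results and outlines the converse. Its two ingredients are proved in Sections~\ref{sec:structure} and~\ref{sec:channel}. Section~\ref{sec:proof} proves the main theorem, Section~\ref{sec:biased} treats biased sources, and Section~\ref{sec:discuss} lists what remains open.

\section{Main Result and Main Technical Contribution}
\label{sec:main}

Bits take the values $\pm1$, logarithms are natural, and $h_b$ is the binary entropy. Fix $0<\delta<1/2$ and let
\[
\mu=\tfrac12\log\tfrac{1-\delta}{\delta},\qquad C=\log2-h_b(\delta),\qquad V=4\mu^2\delta(1-\delta).
\]
Unless stated otherwise, the constants in $\lesssim$ and $\OO(\cdot)$ depend only on $\delta$.

\begin{definition}
Let $S\in\{\pm1\}^m$ be i.i.d.\ with $\Pr(S_i=-1)=p\in(0,1/2]$. A code is a pair of maps $f:\{\pm1\}^m\to\{\pm1\}^n$ and $g:\{\pm1\}^n\to\{\pm1\}^m$. Let $Y$ be the output of $\mathrm{BSC}(\delta)$ with input $X=f(S)$. The distortion and redundancy of the code are
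\[
D=\tfrac1m\E\, d_H(S,g(Y)),\qquad \Gamma=nC-m\big(h_b(p)-h_b(D)\big)\ge0 .
\]
Let $D^*(m,n)$ be the least distortion and $\Gamma^*(m,n)$ the corresponding redundancy.
\end{definition}

Since $D^*\le1/2$, the redundancy determines the distortion. With $r=n-m$, define
\begin{equation}
k_*=\frac1V\left(\frac{3C^4r^4}{4\log|r|}\right)^{1/3},\qquad
\Psi(m,n)=\begin{cases}\displaystyle\Big(\frac92C^2r^2\log|r|\Big)^{1/3}-\frac{C^2r^2}{2Vn},&k_*<n,\\[2mm] \sqrt{Vn\log n},&k_*\ge n.\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $p=1/2$. For all $m,n$ such that $nC\le m\log2$ and $N=\min\{n,|r|\}$ exceeds a constant depending on $\delta$,
\[
\Gamma^*(m,n)=\big(1+\OO(\varepsilon_N)\big)\Psi(m,n),\qquad \varepsilon_N=\frac{\log\log N}{\log N}.
\]
\end{theorem}

The bound is attained by coding digitally over $\min\{n,\lceil k_*\rceil\}$ channel uses and leaving the rest uncoded. The two cases meet at $|r|\sim C^{-1}(V^3n^3\log n)^{1/4}$. Well below this threshold $\Gamma^*\sim(\frac92C^2r^2\log|r|)^{1/3}$, which involves neither $n$ nor $V$.

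The condition $nC\le m\log2$ covers the whole Shannon curve. It allows $n/m\to0$ at any speed. It also includes the lossless endpoint $m=\lceil nC/\log2\rceil$, where the theorem gives $D^*\sim\frac{2\log 2}{C}\sqrt{V/(n\log n)}$.

For a fixed ratio we can allow a biased source and sharpen the remainder.

\begin{theorem}\label{thm:fixed}
Fix $p$ and $\rho>0$ with $\rho C<h_b(p)$ and $(p,\rho)\ne(1/2,1)$. Let $m=\lfloor n/\rho\rfloor$ and define $D_\infty\in(0,p)$ by $h_b(D_\infty)=h_b(p)-\rho C$. Then
\[
\Delta_n^*=D^*(m,n)-D_\infty=\frac{\rho}{h_b'(D_\infty)}\sqrt{\frac{\theta V\log n}{n}}+\OO\Big(\frac1{\sqrt{n\log n}}\Big),\qquad
\theta=\begin{cases}1,&D_\infty\ne\delta,\\[1mm] 1-\dfrac{2(p-\delta)}{\rho(1-2\delta)},&D_\infty=\delta,\end{cases}
\]
where the implied constant depends on $p,\rho,\delta$.
\end{theorem}

When $D_\infty=\delta$, strict concavity of $h_b$ gives $0<\theta<1$. Thus for $\delta<p<1/2$ the leading constant is discontinuous at exactly one ratio. In the setting of~\cite[Theorem 1]{kop20}, the expansion has no term of order $n^{-1/2}$.

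\subsection{Outline of the Converse}

Write $\KL$ for divergence and $\kl$ for binary divergence. For $\lambda>0$, let $Q_\lambda(s|u)=\prod_i e^{\lambda s_iu_i}/(2\cosh\lambda)$ be the BSC with crossover probability $d_\lambda=(1+e^{2\lambda})^{-1}$. Our channel is $Q_\mu$. Define the channel and source redundancies
\[
\Gc=n\log2-H(Y),\qquad \Gs=\E\,\KL\big(P_{S|Y}\,\|\,Q_\lambda(\cdot|g(Y))\big).
\]
We have $\Gc=nC-I(S;Y)$ and $\Gs=mh_b(D)+m\,\kl(D\|d_\lambda)-H(S|Y)$. Hence
\begin{equation}\label{eq:split}
\Gc+\Gs=\Gamma+m\,\kl(D\|d_\lambda).
\end{equation}

Let $S'$ be a conditionally independent copy of $S$ given $Y$, and let $X'=f(S')$. A \emph{signed matching} is an $m\times n$ matrix with entries in $\{0,\pm1\}$ and at most one nonzero entry in each row and each column. The main technical result is the following.

\begin{theorem}\label{thm:structure}
For every code and every $\lambda>0$ there are signed matchings $\Pi(s)$, $s\in\{\pm1\}^m$, whose sets $L(s)$ of zero rows and $J(s)$ of zero columns satisfy
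\begin{subequations}
\begin{align}
\E\sum_{j\in J(S)}\Ind\{X_j\ne X_j'\}&\lesssim(1+\lambda)^4\,\Gs,\label{eq:sa}\\
\E\sum_{i,j:\,\Pi_{ij}(S)\ne0}\Ind\{X_j\ne\Pi_{ij}(S)S_i\ \text{ or }\ g_i(Y)\ne\Pi_{ij}(S)Y_j\}&\lesssim\Gs,\label{eq:sb}\\
\E|L(S)\triangle L(S')|&\lesssim\Gs,\label{eq:sc}\\
(\lambda-\mu)^2\,\E\big[n-|J(S)|\big]&\lesssim\Gs.\label{eq:sd}
\end{align}
\end{subequations}
\end{theorem}

So the symbols in $J(S)$ are digital and the others are uncoded. The next theorem gives the cost of the digital ones. Here $\log_+x=\log\max\{x,1\}$.

\begin{theorem}\label{thm:channel}
There is $c_0=c_0(\delta)>0$ such that for every code, all sets $J(s)\subset[n]$ and all $0<\epsilon\le1$,
\[
\Gc+\epsilon\,\E\sum_{j\in J(S)}\Ind\{X_j\ne X'_j\}\ge\E\,\psi_\epsilon(|J(S)|),\qquad
\psi_\epsilon(k)=\sqrt{Vk\log_+(c_0\epsilon^2k)}-\log(k+1).
\]
\end{theorem}

Thus $k$ digital symbols cost about $\sqrt{Vk\log k}$. Uncoded bits have distortion $\delta$, so the digital ones must absorb the entire mismatch. This uneven allocation of distortion costs about $\frac{C^2r^2}{2V}(\frac1k-\frac1n)$. Minimizing the sum over $k\le n$ leads to $\Psi$.

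\section{The Structure of Good Codes}
\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}. Let $y^{\oplus j}$ be $y$ with bit $j$ flipped. For a function $u$ of $y$, let $\partial_ju=\frac12(u|_{y_j=1}-u|_{y_j=-1})$ and $\nabla u=(\partial_ju)_j$. Norms of vectors are Euclidean. Let $\nu_s$ be the law of $Y$ given $S=s$, and put $a=\tanh\lambda$.

We use two standard facts repeatedly. Divergence from a product measure is superadditive over disjoint blocks of coordinates. For two laws on $\{\pm1\}$, the squared difference of the means is at most twice the divergence (Pinsker's inequality).

\subsection{The Posterior}

Let $M_i(s,y)=\E[S_i|Y=y,S^{i-1}=s^{i-1}]$. By the chain rule,
\begin{equation}\label{eq:M}
\sum_i\E(M_i-ag_i)^2\le2\Gs .
\end{equation}
Let $u_i(s,y)$ be $2M_i(s,y)/a$ truncated to $[-1,1]$. Then $u_i=g_i$ wherever $|M_i-ag_i|\le a/2$.

Flipping $y_j$ reweights the posterior of $S$ by $e^{-2\mu y_jX_j}=\cosh2\mu-y_jX_j\sinh2\mu$. In particular, it changes the log-odds of any two events by at most $4\mu$. Write $\Cov_i$ for covariance given $(Y,S',S^{i-1})$. Then, for any random vector $\Xi$,
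\begin{equation}\label{eq:grad}
|\nabla M_i|\lesssim|\Cov_i(S_i,X)|,\qquad \sum_i\E|\Cov_i(S_i,\Xi)|^2\le\E|\Xi|^2 .
\end{equation}
The first bound follows from the reweighting, since $S'$ is independent of $S$ given $Y$. For the second, Cauchy--Schwarz bounds the $i$th term by the mean square of the $i$th increment of the martingale $\E[\Xi|Y,S',S^i]$.

A \emph{1-junta} is one of the functions $\pm1$ or $\pm y_j$.

\begin{lemma}\label{lem:replica}
Let each $\bar g_i(s,\cdot)$ be a 1-junta, let $v_i=\Pr(g_i(Y)\ne\bar g_i(S,Y))$, and let $\Pi_{ij}(s)=\partial_j\bar g_i(s,\cdot)$. For $B\subset[m]$ put $\kappa_B=\Gs+\lambda^2\sum_{i\in B}v_i$. Then
\begin{equation}\label{eq:rep1}
\E\,\KL\big(P_{S_B|Y,S_{B^c}}\,\|\,Q_\lambda(\cdot|\bar g_B(S,Y))\big)\le3\kappa_B .
\end{equation}
If $\lambda\le2\mu$ and every $\Pi(s)$ is a signed matching, then
\begin{equation}\label{eq:rep2}
\E\big|\mu(X-X')+\lambda\Pi(S)^{T}S'-\lambda\Pi(S')^{T}S\big|^2\lesssim\kappa_{[m]}.
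\end{equation}
If $\Pi\equiv0$, then for every $\lambda$ and $B$,
\begin{equation}\label{eq:rep3}
\sum_j\E\,\Var(X_j|Y,S_{B^c})\lesssim\kappa_B .
\end{equation}
\end{lemma}

\begin{proof}
With $g$ in place of $\bar g$, the left side of~\eqref{eq:rep1} is at most $\Gs$ by the chain rule. So $a_i=\E[S_i|Y,S_{B^c}]$ satisfies $\sum_{i\in B}\E(a_i-ag_i)^2\le2\Gs$. Replacing $g$ by $\bar g$ adds $\sum_{i\in B}\E\,\lambda a_i(g_i-\bar g_i)$. Since $a\le\lambda$,
\[
\lambda a_i(g_i-\bar g_i)\le3\lambda^2\Ind\{g_i\ne\bar g_i\}+(a_i-ag_i)^2,
\]
and~\eqref{eq:rep1} follows.

For $B=[m]$, the left side of~\eqref{eq:rep1} is the divergence of the law of $(S,Y,S')$ from a model in which $S'$ is drawn from $Q_\lambda(\cdot|\bar g(S,Y))$. In this model, given $(S,S')$, the bits of $Y$ are independent with mean vector $\tanh(\mu X+\lambda\Pi(S)^TS')$. Therefore, under the true law,
\[
\E\big|\E[Y|S,S']-\tanh(\mu X+\lambda\Pi(S)^TS')\big|^2\le6\kappa_{[m]} .
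\]
The true law is symmetric in $S$ and $S'$, so the same bound holds with their roles exchanged. The arguments of $\tanh$ lie in $[-3\mu,3\mu]$, and the triangle inequality gives~\eqref{eq:rep2}.

For~\eqref{eq:rep3}, repeat this argument with a copy $S''$ of $S$ that is conditionally independent given $(Y,S_{B^c})$. The model mean is now $\tanh(\mu X)$, and we obtain $\E|X-f(S'')|^2\lesssim\kappa_B$.
\end{proof}

\subsection{Functions on the Cube}

The next two lemmas are proved in Appendix~\ref{app:cube}. In both, $\nu$ is one of the measures $\nu_s$, the function $u$ maps $\{\pm1\}^n$ to $[-1,1]$, and $G\subset\{\pm1\}^n$. We write $\cI(u)=\E_\nu|\nabla u|^2$.

\begin{lemma}\label{lem:var}
Let $\pi_j=\nu\{y:\ y,y^{\oplus j}\in G,\ \partial_ju(y)\ne0\}$. Then
\[
\Var_\nu(u)\lesssim\sqrt{\cI(u)\,\nu(G^c)}+\frac{\sqrt{\cI(u)\sum_j\pi_j}}{\log(e/\max_j\pi_j)} .
\]
\end{lemma}

\begin{lemma}\label{lem:junta}
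Suppose that $|u|=1$ on $G$, and that $u$ is a 1-junta on every two-dimensional subcube contained in $G$. For all $K\ge1$ and $\epsilon>0$ there are a constant $K'=K'(\delta,K,\epsilon)$ and a 1-junta $\bar u$ with
\[
\nu(u\ne\bar u)\le K'\nu(G^c)+\epsilon\,\E_\nu(|\nabla u|^2-K)_+ .
\]
\end{lemma}

\subsection{The Nearly Matched Case}

Let $\tau=\tau(\delta)\le\min\{1/2,\mu/4\}$ be a small constant, to be fixed in Step 1.

\begin{proof}[Proof of Theorem~\ref{thm:structure} for $|\lambda-\mu|\le\tau$]

\emph{Step 1: local structure.} Let $G_i(s)=\{y:|M_i-ag_i|\le\tau a\}$. We claim that $u_i(s,\cdot)$ and $G_i(s)$ satisfy the hypothesis of Lemma~\ref{lem:junta}. If not, some square in $G_i(s)$ has a corner $y$ with $g_i(y^{\oplus j})=g_i(y^{\oplus l})=-g_i(y)$. Say $g_i(y)=1$. On $G_i(s)$ the log-odds $\omega=\log\frac{1+M_i}{1-M_i}$ equal $2\mu g_i+\OO(\tau)$. Conditioning on $Y=y$ and $S^{i-1}=s^{i-1}$, we get
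\[
-4\mu+\OO(\tau)=\omega(y^{\oplus j})-\omega(y)=\log\E[e^{-2\mu y_jX_j}|S_i=1]-\log\E[e^{-2\mu y_jX_j}|S_i=-1].
\]
This forces $X_j=y_jS_i$ with probability $1-\OO(\tau)$, given either value of $S_i$. The same holds for $l$. Flipping both bits then changes $\omega$ by $-8\mu+\OO(\tau)$. For small $\tau$ this is impossible within $G_i(s)$. Fix such a $\tau$. By~\eqref{eq:M},
\begin{equation}\label{eq:bad}
\sum_i\Pr(Y\notin G_i(S))\lesssim\Gs .
\end{equation}

\emph{Step 2: the matching.} Let $\bar g_i(s,\cdot)$ be a 1-junta closest to $g_i$ under $\nu_s$. Put $v=\sum_iv_i$ and $\cE=\Gs+v$. We first bound everything in terms of $\cE$, and then show that $\cE\lesssim\Gs$.

For each $s$ and $j$, group the indices $i$ with $\bar g_i(s,\cdot)=\pm y_j$ into disjoint pairs, leaving out at most one. Consider such a pair $(i,i')$, and the log-odds of the value $(\bar g_i,\bar g_{i'})(s,y)$ against its negative. Flipping $y_j$ changes these by $8\lambda\ge6\mu$ under $Q_\lambda(\cdot|\bar g_i,\bar g_{i'})$, and by at most $4\mu$ under $P_{S_iS_{i'}|Y}$. So the divergence of the latter from the former is $\gtrsim1$ at $y$ or at $y^{\oplus j}$, and its $\nu_s$-average is $\gtrsim1$. By~\eqref{eq:rep1} and superadditivity, the expected number of pairs is $\lesssim\cE$.

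Replace by the constant $1$ every $\bar g_i(s,\cdot)$ that shares its variable with another. We keep $v$ and $\cE$ at their original values. The new $\bar g$ defines signed matchings $\Pi(s)$, and $\E\,d_H(g(Y),\bar g(S,Y))\lesssim\cE$.

It follows that $\E\,d_H(\bar g(S,Y),\bar g(S',Y))\lesssim\cE$. The law of $Y$ given $(S,S')$ is proportional to $Q_\mu(y|X)Q_\mu(y|X')/P_Y(y)$, which changes by a factor at most $e^{6\mu}$ under one flip. Hence two distinct 1-juntas disagree with conditional probability $\gtrsim1$, and
\begin{equation}\label{eq:rows}
\E\,\#\{\text{rows in which $\Pi(S)$ and $\Pi(S')$ differ}\}\lesssim\cE .
\end{equation}
Combining this with~\eqref{eq:rep2}, we get, for both $\Pi=\Pi(S)$ and $\Pi=\Pi(S')$,
\begin{equation}\label{eq:linear}
\E\big|\mu(X-X')-\lambda\Pi^T(S-S')\big|^2\lesssim\cE .
\end{equation}

\emph{Step 3: bounding $v$.} Let $\Xi$ be the vector in~\eqref{eq:linear} with $\Pi=\Pi(S')$. Then
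\[
\mu\,\Cov_i(S_i,X)=\lambda\Pi(S')^T\Cov_i(S_i,S)+\Cov_i(S_i,\Xi).
\]
The matrix $\Pi(S')$ has operator norm at most one. The covariance $\Cov_i(S_i,S_l)$ vanishes for $l<i$, is at most one for $l=i$, and equals $\Cov_i(S_i,M_l-ag_l)$ for $l>i$. So by~\eqref{eq:grad},
\[
|\nabla u_i|^2\lesssim1+|\Cov_i(S_i,M-ag)|^2+|\Cov_i(S_i,\Xi)|^2 .
\]
By~\eqref{eq:M}, \eqref{eq:grad} and~\eqref{eq:linear}, there is $K=K(\delta)\geq 1$ with $\sum_i\E(|\nabla u_i|^2-K)_+\le K\cE$. Apply Lemma~\ref{lem:junta} with $\epsilon=1/(2K)$ for each $i$ and $s$. Since $u_i=g_i$ on $G_i(s)$, the bound~\eqref{eq:bad} gives $v\le\OO(\Gs)+\frac12(\Gs+v)$. Thus $\cE\lesssim\Gs$.

\emph{Step 4: conclusion.} The zero columns of $\Pi=\Pi(S)$ in~\eqref{eq:linear} give~\eqref{eq:sa}, and~\eqref{eq:rows} gives~\eqref{eq:sc}. If $\Pi_{ij}\ne0$ and $S_i'\ne S_i$, the $j$th coordinate in~\eqref{eq:linear} is $-2\lambda\Pi_{ij}S_i$ or $2\mu X_j-2\lambda\Pi_{ij}S_i$. Its square is therefore $\gtrsim w_i$, where
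\[
w_i=(\lambda-\mu)^2+\Ind\{X_j\ne\Pi_{ij}S_i\}.
\]
Also, $\Pr(S_i'\ne S_i|S,Y)\ge(1-|\E[S_i|Y]|)/2$, so that
\[
1\lesssim\Pr(S'_i\ne S_i|S,Y)+(\E[S_i|Y]-ag_i)^2 .
\]
Multiply by $w_i$, a bounded function of $S$, and sum over the nonzero rows. By~\eqref{eq:M}, Jensen's inequality and~\eqref{eq:linear}, we get $\E\sum_iw_i\lesssim\Gs$. This proves~\eqref{eq:sd}. Together with $\E\,d_H(g,\bar g)\lesssim\Gs$, it proves~\eqref{eq:sb}.
\end{proof}

\subsection{The Unmatched Case}

For $\lambda<\mu-\tau$ we need one more lemma, proved in Appendix~\ref{app:pivot}. Let $0<\epsilon\le1/2$. Let $A\subset[m]$ contain each index independently with probability $1-\epsilon$, independently of $(S,Y)$. Conditioning on $S_A$ or $S_{A\setminus i}$ includes conditioning on the index set. Put $\tilde M_i=\E[S_i|Y,S_{A\setminus i}]$ and
\[
H_i=\big\{y:\ \E[(M_i-ag_i)^2+(\tilde M_i-ag_i)^2\,|\,Y=y]\le\gamma^2a^2\big\}.
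\]

\begin{lemma}\label{lem:pivot}
Let $\lambda<\mu-\tau$ and let $\gamma=\gamma(\delta)>0$ be small enough. Then $a^2\sum_i\Pr(Y\notin H_i)\lesssim\Gs/\epsilon$, and for all $y$ and $j$,
\[
a^2\,\#\{i:\ y,y^{\oplus j}\in H_i,\ g_i(y)\ne g_i(y^{\oplus j})\}\lesssim\E\big[\Var(X_j|Y,S_A)\,\big|\,Y=y\big].
\]
The constants do not depend on $\epsilon$ or $\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure} for $|\lambda-\mu|>\tau$]
Take $\Pi\equiv0$, so that only~\eqref{eq:sa} needs proof. Let $\bar g_i(s)$ be the more likely value of $g_i$ under $\nu_s$. Put $v=\sum_iv_i$ and $\cE=\Gs+\lambda^2v$. By~\eqref{eq:grad} with $\Xi=X-X'$, and by~\eqref{eq:rep3},
\begin{equation}\label{eq:energy}
a^2\sum_i\E|\nabla u_i|^2\lesssim\E|X-X'|^2\lesssim\cE .
\end{equation}
Given any sets $G_i(s)$ on which $u_i=g_i$, let
\[
\eta=\sum_i\Pr(Y\notin G_i(S)),\qquad \pi=\sum_{i,j}\Pr\big(Y,Y^{\oplus j}\in G_i(S),\ g_i(Y)\ne g_i(Y^{\oplus j})\big).
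\]
We have $\nu_s(g_i\ne\bar g_i)\le\Var_{\nu_s}(g_i)\lesssim\Var_{\nu_s}(u_i)+\nu_s(G_i(s)^c)$. Lemma~\ref{lem:var} and Cauchy--Schwarz therefore give
\begin{equation}\label{eq:boot}
a^2v\lesssim a^2\eta+\sqrt{\cE\,(a^2\eta+a^2\pi)} .
\end{equation}

Suppose $\lambda>\mu+\tau$. Choose $c=c(\delta)\in(0,1/2]$ with $(1-c)\tanh(\mu+\tau)>\tanh\mu$, and let $G_i(s)=\{|M_i-ag_i|\le ca\}$. On this set the log-odds of $S_i$ have the sign of $g_i$ and exceed $2\mu$ in magnitude. One flip changes them by at most $4\mu$, so $\pi=0$. Also $a\gtrsim1$, and $\eta\lesssim\Gs$ by~\eqref{eq:M}. Thus $\cE\lesssim\lambda^2(\Gs+\sqrt{\cE\Gs})$, which gives $\cE\lesssim\lambda^4\Gs$.

Suppose $\lambda<\mu-\tau$, so that $a\asymp\lambda$. Let $G_i(s)=H_i\cap\{|M_i-ag_i|\le a/2\}$. By Lemma~\ref{lem:pivot} and~\eqref{eq:M}, $a^2\eta\lesssim\Gs/\epsilon$. By Lemma~\ref{lem:pivot} and~\eqref{eq:rep3}, averaged over $B=A^c$, we have $a^2\pi\lesssim\Gs+\epsilon\lambda^2v$. Now~\eqref{eq:boot} gives $\cE\lesssim\epsilon^{-3/2}\Gs+\sqrt\epsilon\,\cE$. A small constant $\epsilon$ yields $\cE\lesssim\Gs$.

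In both cases~\eqref{eq:sa} follows from~\eqref{eq:energy}.
\end{proof}

\section{The Cost of Digital Channel Uses}
\label{sec:channel}

\begin{proof}[Proof of Theorem~\ref{thm:channel}]
Let $\ell(y)=\log(2^nP_Y(y))$, so that $\Gc=\E\,\ell(Y)$. We have
\[
\frac{P_Y(y^{\oplus j})}{P_Y(y)}=e^{-2\mu}\Big(1+(e^{4\mu}-1)\Pr(X_j'\ne y_j|Y=y)\Big).
\]
Fix $s$ and let $k=|J(s)|$. Let $W$ be the number of channel errors in $J(s)$, with binomial probability mass function $b$. Define
\[
F(w)=\E[\ell(Y)|S=s,W=w],\qquad q(w)=\E\Big[\sum_{j\in J(s)}\Ind\{X_j\ne X_j'\}\,\Big|\,S=s,W=w\Big].
\]
We pass from $W=w$ to $W=w+1$ by flipping a uniformly chosen error-free position in $J(s)$. Hence
\[
2\mu-\frac{e^{4\mu}q(w)}{k-w}\le F(w)-F(w+1)\le2\mu .
\]
Fix an integer $w_1<k$. Use the lower bound for $w<w_1$ and the upper bound for $w\ge w_1$. Summing and averaging over $W$ gives
\[
\E F(W)\ge F(w_1)+2\mu(w_1-k\delta)-\frac{e^{4\mu}}{k-w_1}\sum_{w<w_1}\Pr(W\le w)q(w).
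\]
Since $b$ is log-concave, $\Pr(W\le w)/b(w)$ is nondecreasing. So the last sum is at most $\E q(W)/b(w_1)$.

If $c_0\epsilon^2k>1$, take $w_1=\lceil k\delta+z\sqrt{k\delta(1-\delta)}\rceil$ with $z=\sqrt{\log(c_0\epsilon^2k)}$. Stirling's formula gives $b(w_1)\gtrsim k^{-1/2}e^{-z^2/2}=1/(\sqrt{c_0}\,\epsilon k)$. For small $c_0$ we thus have $(k-w_1)b(w_1)\ge e^{4\mu}/\epsilon$. It follows that $b(w_1)\ge1/k$ and
\begin{equation}\label{eq:tilt}
\E F(W)+\epsilon\,\E q(W)\ge F(w_1)+z\sqrt{Vk}.
\end{equation}

Define a law $\hat P_{SY}$ by drawing $S$ from $P_S$, and then drawing $Y$ conditioned on $W=w_1$ whenever $c_0\epsilon^2|J(S)|>1$. For the other values of $S$, leave the channel unchanged. By data processing,
\[
\E_{\hat P}\,\ell(Y)=n\log 2-H(\hat P_Y)-\KL(\hat P_Y\|P_Y)\ge-\KL(\hat P_{SY}\|P_{SY})\ge-\E\log(|J(S)|+1).
\]
Averaging~\eqref{eq:tilt} over $s$ completes the proof.
\end{proof}

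\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We need a separation bound that is uniform in $m$. It is proved in Appendix~\ref{app:sep}.

\begin{lemma}\label{lem:sep}
If $p=1/2$, $nC\le m\log2$ and $n$ is large, then $\Gamma^*(m,n)\le(1+\OO(\varepsilon_n))\sqrt{Vn\log n}$.
\end{lemma}

We also use the following consequence of Theorem~\ref{thm:channel} and~\eqref{eq:sa}. Let $\epsilon=c(1+\lambda)^{-4}$ with $c=c(\delta)$ small, and let $k_1$ satisfy $c_0\epsilon^2k_1\ge2e$. Then
\begin{equation}\label{eq:digital}
\Gc+\Gs\ge\E\,\psi_\epsilon(|J(S)|)\ge\Big(1-\frac{2\,\E(k_1-|J(S)|)_+}{k_1}\Big)\sqrt{Vk_1\log(c_0\epsilon^2k_1)}-\log(n+1).
\end{equation}
The second inequality holds for each value $k$ of $|J(S)|$. It is immediate for $k\le k_1/2$ and for $k\ge k_1$. In between, use that $k^{-1}\log(c_0\epsilon^2k)$ is decreasing.

\subsection{Large Mismatch}

Suppose $|r|>n^{3/4}\log n$. Then $k_*\ge n$ and $\varepsilon_N\asymp\varepsilon_n$, so Lemma~\ref{lem:sep} gives the upper bound.

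Take an optimal code. It has $\Gamma\lesssim\sqrt{n\log n}$, and hence $D<1/2$. Choose $\lambda$ with $d_\lambda=\max\{D,1/n\}$, so that $\lambda\le\log n$. If $D<1/n$, then $\Gamma\ge0$ forces $m\lesssim n$, and $m\,\kl(D\|d_\lambda)\lesssim1$. In either case,~\eqref{eq:split} gives $\Gc+\Gs\le\Gamma+\OO(1)$. Moreover,
\[
|h_b(D)-h_b(\delta)|=|rC-\Gamma|/m\gtrsim|r|/(n+|r|)\gtrsim n^{-1/4}\log n,
\]
so $|\lambda-\mu|\gtrsim n^{-1/4}\log n$. By~\eqref{eq:sd}, $\E[n-|J(S)|]\lesssim n\log^{-3/2}n$. Now~\eqref{eq:digital} with $k_1=n$ gives $\Gamma\ge(1-\OO(\varepsilon_n))\sqrt{Vn\log n}$.

\subsection{Small Mismatch: Achievability}

Suppose $|r|\le n^{3/4}\log n$. Then $N=|r|$ and $n\gtrsim N^{4/3}\log^{-4/3}N$. Put
\[
\alpha=\frac{C^2r^2}{2V},\qquad \beta=\sqrt{\tfrac43V\log N},\qquad \Phi(k)=\beta\sqrt k+\alpha\Big(\frac1k-\frac1n\Big).
\]
The function $\Phi$ decreases up to $(2\alpha/\beta)^{2/3}=k_*$ and then increases. If $k_*<n$, then $\Phi(k_*)=\Psi$. If $k_*\ge n$, then $\log n=\frac43\log N+\OO(\log\log N)$. Hence
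\begin{equation}\label{eq:Phi}
\min_{0<k\le n}\Phi(k)=(1+\OO(\varepsilon_N))\Psi,\qquad N^{2/3}\log^{-1/6}N\lesssim\Psi\lesssim N^{2/3}\log^{1/3}N .
\end{equation}

Every code satisfies $m(h_b(D)-h_b(\delta))=\Gamma-rC$. A Taylor expansion therefore shows that any code with mismatch $r$, blocklength $n\ge N^{1.3}$, $D\le1/2$ and $\Gamma\le N^{0.7}$ has
\begin{equation}\label{eq:taylor}
m\,\kl(D\|\delta)=\frac{(rC-\Gamma)^2}{2Vm}\big(1+\OO(N/m)\big)=\frac\alpha n+\OO(\sqrt N).
\end{equation}

Let $k=\min\{n,\lceil k_*\rceil\}$. Send $n-k$ source bits uncoded, and send the other $k-r$ over $k$ channel uses with an optimal code. By Lemma~\ref{lem:sep}, the shorter code has redundancy $\Gamma_1\le(1+\OO(\varepsilon_N))\beta\sqrt k$. The quantity
\[
\Gamma+m\,\kl(D\|\delta)=rC+2\mu m(D-\delta)
\]
does not change when uncoded symbols are appended. Applying~\eqref{eq:taylor} to the shorter code shows that it equals $\Gamma_1+\alpha/k+\OO(\sqrt N)\le N^{0.7}$. We can therefore apply~\eqref{eq:taylor} to the full code as well, and obtain
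\[
\Gamma^*\le\Gamma_1+\alpha\Big(\frac1k-\frac1n\Big)+\OO(\sqrt N)\le(1+\OO(\varepsilon_N))\Psi .
\]

\subsection{Small Mismatch: Converse}

Take an optimal code, and apply Theorem~\ref{thm:structure} with $\lambda=\mu$. By~\eqref{eq:split}, \eqref{eq:taylor} and the upper bound just proved,
\begin{equation}\label{eq:total}
\Gc+\Gs=\Gamma+\alpha/n+\OO(\sqrt N)\lesssim U,\qquad U=N^{2/3}\log^{4/3}N .
\end{equation}

We first show that the bits in $L(S)$ absorb the mismatch. Let $\xi_i=\Ind\{S_i\ne g_i(Y)\}-\delta$ and
\[
Z=\log\frac{2^{-m}Q_\mu(Y|X)}{2^{-n}Q_\mu(S|g(Y))}.
\]
Then $\E Z=\Gc+\Gs$ and $\E e^{-Z}=1$, so $\E|Z|\le\E Z+2\lesssim U$. Also $\E[Z|S]=rC+2\mu\sum_i\E[\xi_i|S]$. For a matched pair $(i,j)$ that is not counted in~\eqref{eq:sb}, $\xi_i$ equals $\Ind\{X_j\ne Y_j\}-\delta$. The latter variable has mean zero given $S$. Therefore
\begin{equation}\label{eq:absorb}
\E\Big|rC+2\mu\sum_{i\in L(S)}\E[\xi_i|S]\Big|\lesssim U .
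\end{equation}

Next we turn this into a lower bound on $\Gs$. Define a number $t(s)$ and a vector $w(s)$ by
\[
t(s)=-\frac{2\mu rC}{V(|L(s)|+N^{5/4})},\qquad w(s)=t(s)\Ind_{L(s)} .
\]
Then $|t(s)|\lesssim N^{-1/4}$. If $|L(s)|\le|L(s')|$, then $|t(s)-t(s')|\,|L(s)|\le|t(s')|\,(|L(s')|-|L(s)|)$. So for all $s,s'$,
\begin{equation}\label{eq:w}
\|w(s)-w(s')\|_1\lesssim N^{-1/4}|L(s)\triangle L(s')| .
\end{equation}
Under $Q_\mu(\cdot|g(y))$ the $\xi_i$ are i.i.d., with log moment generating function $\chi(t)=\frac12\delta(1-\delta)t^2(1+\OO(t))$. Apply the Donsker--Varadhan inequality $\KL(P\|Q)\ge\E_P\phi-\log\E_Qe^{\phi}$ conditionally on $(Y,S')$. It gives
\[
\Gs\ge\E\big[\langle w(S'),\xi\rangle-|L(S')|\,\chi(t(S'))\big].
\]
By~\eqref{eq:sc} and~\eqref{eq:w}, replacing $S'$ by $S$ costs $\OO(N^{-1/4}U)$. Using~\eqref{eq:absorb} and $|L(S)|=|J(S)|-r$, we get
\[
\Gs\ge\E\Big[-\frac{rC}{2\mu}t(S)-|L(S)|\,\chi(t(S))\Big]-\OO(N^{-1/4}U)\ge\E\,\frac{\alpha}{|J(S)|+2N^{5/4}}-\OO(\sqrt N).
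\]

Add to this the bound of Theorem~\ref{thm:channel} with $\epsilon=\log^{-3}N$. By~\eqref{eq:sa} and~\eqref{eq:total},
\begin{equation}\label{eq:final}
\Gamma\ge\min_{0\le k\le n}\Big\{\psi_\epsilon(k)+\frac{\alpha}{k+2N^{5/4}}-\frac\alpha n\Big\}-\OO(N^{2/3}\log^{-5/3}N).
\end{equation}
For $k<N^{4/3}\log^{-3}N$, the expression in braces is $\gtrsim N^{2/3}\log^3N$, which exceeds $\Psi$. For larger $k$ we have $\psi_\epsilon(k)\ge(1-\OO(\varepsilon_N))\beta\sqrt k$ and
\[
\frac{\alpha}{k+2N^{5/4}}\ge\frac\alpha k-\OO(N^{7/12}\log^6N).
\]
Both terms of $\Phi(k)$ are nonnegative for $k\le n$. So~\eqref{eq:Phi} and~\eqref{eq:final} give $\Gamma\ge(1-\OO(\varepsilon_N))\Psi$, which completes the proof of Theorem~\ref{thm:main}.

\section{Biased Sources: Proof of Theorem~\ref{thm:fixed}}
\label{sec:biased}

In this section constants may also depend on $p$ and $\rho$.

\subsection{Achievability}

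Let $m_a=0$ if $D_\infty\ne\delta$, and $m_a=\lfloor(1-\theta)n-n^{3/4}\rfloor$ otherwise. Put $m_d=m-m_a$, $k=n-m_a$ and $t=kC-\sqrt{Vk\log k}-c\log n$, where $c$ is a large constant. Let $\hat p$ be the fraction of $-1$'s in $S$. The event $|\hat p-p|>n^{-1/3}$ has probability $e^{-\Omega(n^{1/3})}$ and can be ignored. Otherwise define $D'<1/2$ by $m_dh_b(D')=mh_b(\hat p)-m_a\log2-t$. Since $m_ah_b(\delta)=m_ah_b(D_\infty)$, this gives
\begin{equation}\label{eq:Dprime}
m_d\big(h_b(D')-h_b(D_\infty)\big)=m\big(h_b(\hat p)-h_b(p)\big)+\sqrt{Vk\log k}+\OO(\log n).
\end{equation}
In particular $D'=D_\infty+\OO(n^{-1/3})$.

Consider a backward test channel with input alphabet $\{1,-1,*\}$. The symbol $*$ has probability $m_a/m$ and produces a uniform bit. The other two symbols pass through $\mathrm{BSC}(D')$. Their probabilities can be chosen so that the output is $-1$ with probability $\hat p$, because
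\[
D'\le(m\hat p-m_a/2)/m_d\le1-D' .
\]
When $D_\infty=\delta$, the slack $n^{3/4}$ ensures the first inequality. The mutual information is $t/m$.

The type covering lemma~\cite{ck11} says that, for a joint type with mutual information $I$, some $m^{\OO(1)}e^{mI}$ words suffice for every sequence in the marginal type class to have that joint type with one of them. Round the test channel to a joint type. We obtain $m^{\OO(1)}e^t$ words such that each source sequence of type $\hat p$ has a word with exactly $m_a$ stars and at most $m_dD'+\OO(1)$ disagreements elsewhere.

Send $\hat p$ and the index of this word over $k$ channel uses. By~\eqref{eq:feinstein} in Appendix~\ref{app:sep} with $z=\sqrt{\log k}$, the error probability is $\OO(1/\sqrt{n\log n})$. Send the starred bits uncoded over the other $m_a$ channel uses. Expanding~\eqref{eq:Dprime} to second order and averaging over $\hat p$, we find
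\[
m\Delta_n^*\le\frac{\sqrt{Vk\log k}}{h_b'(D_\infty)}+\OO\big(\sqrt{n/\log n}\big).
\]
Since $k=\theta n+\OO(n^{3/4})$, this is the required upper bound.

\subsection{Converse}

Take an optimal code and $d_\lambda=D_\infty$. Then~\eqref{eq:split} reads
\[
\Gc+\Gs=m\,h_b'(D_\infty)\Delta_n^*+\OO(1)\lesssim\sqrt{n\log n}.
\]
In~\eqref{eq:digital} the number $\epsilon$ is now constant. Taking $k_1=\theta n$ there, we see that it suffices to prove
\begin{equation}\label{eq:count}
\E(\theta n-|J(S)|)_+\lesssim n^{4/5}.
\end{equation}
For $D_\infty\ne\delta$ this follows from~\eqref{eq:sd}.

Let $D_\infty=\delta$, so that $a=1-2\delta$. Write $\approx$ for equality up to a term whose expected absolute value is $\OO(n^{4/5})$. For any set $T\subset[m]$ determined by $S'$, the Donsker--Varadhan inequality and Hoeffding's lemma give
\[
\E\Big|\sum_{i\in T}(S_i-ag_i(Y))\Big|\lesssim\sqrt{m(\Gs+1)}\lesssim n^{4/5}.
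\]
By~\eqref{eq:sc}, it follows that $\sum_TS_i\approx a\sum_Tg_i$ both for $T=L(S)$ and for its complement. On the complement,~\eqref{eq:sb} also gives $\sum g_i\approx a\sum S_i$, since these bits pass uncoded through the channel. As $a<1$, we conclude that $\sum_{i\notin L(S)}S_i\approx0$. Therefore
\[
m(1-2p)\approx\sum_{i=1}^mS_i\approx a\sum_{i\in L(S)}g_i\le a|L(S)| .
\]
Finally, $|J(S)|=n-m+|L(S)|$ and $n-m+m(1-2p)/a=\theta n+\OO(1)$. This proves~\eqref{eq:count}.

\section{Discussion: What Remains Open}
\label{sec:discuss}

The authors of~\cite{kop20} asked whether the threshold effect of digital codes is shared by all good schemes. For the binary problem, Theorems~\ref{thm:structure} and~\ref{thm:channel} show that its cost is avoided only on symbols that are sent uncoded. Theorems~\ref{thm:main} and~\ref{thm:fixed} determine how much can be saved in this way.

We have not determined the coefficient of $1/\sqrt{n\log n}$ in Theorem~\ref{thm:fixed}. It appears to depend on how well a decoder can estimate the source after digital decoding has failed. For bounded $r\ne0$, uncoded transmission gives $\Gamma^*=\OO(1)$, and we do not identify its value. Finally, our proofs cover only binary sources and the BSC. Over larger alphabets the uncoded part of a good code may be more complicated than a matching, and we do not know a general formula for $\theta$.

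\appendices

\section{Proofs of Lemmas~\ref{lem:var} and~\ref{lem:junta}}
\label{app:cube}

Let $T_t$ be the operator that keeps each coordinate with probability $t$ and otherwise resamples it from $\nu$. We use hypercontractivity in the following form~\cite{ds96}: there is $c=c(\delta)>0$ such that $\|T_t\phi\|_2\le\|\phi\|_{1+t^c}$ for all $n$, all $\phi$ and all $0\le t\le1$.

\begin{proof}[Proof of Lemma~\ref{lem:var}]
The Fourier expansion under $\nu$ gives
\[
\Var_\nu(u)=4\delta(1-\delta)\int_0^1\sum_j\E_\nu[\partial_ju\cdot T_t\partial_ju]\,dt .
\]
For fixed $y$, $T_t\partial_ju(y)$ is the mean of $\partial_ju$ under a product measure whose coordinates have variance at least $2\delta(1-t)$. Bessel's inequality for that measure gives $\sum_j(T_t\partial_ju(y))^2\lesssim1/(1-t)$.

Neither factor in the $j$th term depends on $y_j$. So the pairs $(y,j)$ for which $y$ or $y^{\oplus j}$ lies outside $G$ contribute at most
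\[
\delta^{-1}\E_\nu\Big[\Ind_{G^c}\sum_j|\partial_ju|\,|T_t\partial_ju|\Big]\lesssim\sqrt{\frac{\nu(G^c)\,\cI(u)}{1-t}} .
\]
Let $E_j$ be the set defining $\pi_j$. The remaining pairs contribute at most
\[
\sum_j\|T_t\Ind_{E_j}\|_2\|\partial_ju\|_2\le\sum_j\pi_j^{1/2+c'(1-t)}\|\partial_ju\|_2
\]
for some $c'=c'(\delta)>0$. Integrate over $t$ and apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junta}]
Let $\eta=\nu(G^c)$ and $\mathcal J=\E_\nu(|\nabla u|^2-K)_+$. If a function $\phi$ with $|\phi|\le1$ takes values in $\{0,\pm1\}$ on $G$, its numbers $\pi_j$ satisfy $\pi_j\le4\E_\nu(\partial_j\phi)^2$. Lemma~\ref{lem:var} then gives
\begin{equation}\label{eq:kkl}
\Var_\nu(\phi)\lesssim\sqrt{\eta\,\cI(\phi)}+\cI(\phi)/\log(e/\max_j\pi_j).
\end{equation}
The claim is trivial if $\mathcal J\ge1/\epsilon$, or if $\eta$ is bounded below. So assume $\cI(u)\le K+1/\epsilon$ and that $\eta$ is small. Write $o(1)$ for terms that vanish with $\eta$, uniformly for given $\delta,K,\epsilon$.

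Fix $j$ and apply Lemma~\ref{lem:var} to $\partial_ju$ with the set $\{y:y,y^{\oplus j}\in G\}$. The complement of this set has measure $\OO(\eta)$, and $\cI(\partial_ju)\lesssim\cI(u)$. The second term in the lemma vanishes, because $\partial_l\partial_ju=0$ on squares contained in $G$. Hence $\Var_\nu(\partial_ju)=o(1)$, and $\partial_ju$ equals some $c_j\in\{0,\pm1\}$ with probability $1-o(1)$.

If some $c_j\ne0$, then $u=c_jy_j$ with probability $1-o(1)$. Otherwise $\max_j\pi_j=o(1)$ for $u$, and~\eqref{eq:kkl} gives $\Var_\nu(u)=o(1)$. In both cases there is a 1-junta $\bar u$ with $q=\nu(u\ne\bar u)=o(1)$.

Now apply~\eqref{eq:kkl} to $\phi=(u-\bar u)/2$. Its variance is at least $(1-q)(q-\eta)$. Every edge on which $\phi$ changes has an endpoint in $\{u\ne\bar u\}$. So $\max_j\pi_j\lesssim q$ and
\[
\cI(\phi)\lesssim\E_\nu\big[\Ind\{u\ne\bar u\}|\nabla\phi|^2\big]\lesssim\mathcal J+Kq .
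\]
Thus, for any fixed $0<\epsilon'\le1$ and small enough $\eta$, we have $q\le\OO(\eta/\epsilon')+\epsilon'(\mathcal J+Kq)$. Take $\epsilon'=\frac12\min\{\epsilon,1/K\}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:pivot}}
\label{app:pivot}

Let $F(x)=\sum_i\E\,\KL(P_{S_i|Y,S_{A_x\setminus i}}\|Q_\lambda(\cdot|g_i))$, where $A_x$ contains each index independently with probability $x$. By convexity of divergence, $F$ is nondecreasing. The chain rule in a uniformly random order gives $\int_0^1F=\Gs$. So $F(1-\epsilon)\le\Gs/\epsilon$. The first claim now follows from Pinsker's inequality,~\eqref{eq:M} and Markov's inequality.

For the second claim, let $T$ be the set being counted, let $k=|T|$, and let $\upsilon$ be the right side. All expectations and norms below are conditional on $Y=y$. After relabeling source bits, we may assume $g_i(y)=-1$ for $i\in T$. Let $\Lambda=P_{S|Y=y^{\oplus j}}/P_{S|Y=y}$. It is an affine function of $X_j$, whose two possible values satisfy $\Lambda_0\le1\le\Lambda_1=e^{4\mu}\Lambda_0$.

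The $S_i-M_i$ are martingale differences, so $\|\sum_T(S_i-M_i)\|_2\le\sqrt k$. Since $y,y^{\oplus j}\in H_i$ for $i\in T$,
\[
(2-\gamma)ak\le\E\Big[\Lambda\sum_{i\in T}(S_i+a)\Big]\le e^{4\mu}(\sqrt k+\gamma ak).
\]
For small $\gamma$ this gives
\begin{equation}\label{eq:deg}
a^2k\lesssim1,\qquad \Big\|\sum_{i\in T}(S_i-\tilde M_i)\Big\|_2\le\sqrt k+2\gamma ak\lesssim\sqrt k .
\end{equation}
We may therefore assume that $\upsilon$ is below a small constant.

Let $\Lambda_A=\E[\Lambda|S_A]$, and let $d(\cdot)$ be the distance to $\{\Lambda_0,\Lambda_1\}$. Then $\E\,d(\Lambda_A)\lesssim\upsilon$. Let $\phi$ be the continuous function on $[\Lambda_0,\Lambda_1]$ that vanishes at both ends, has slope $1$ on the two outer quarters, and has slope $-1$ in between. Since $|\phi|\le d$, we have $\|\phi(\Lambda_A)\|_2\lesssim\sqrt\upsilon$.

Fix $i\in T$, and let $\tilde M_i'$ be $\tilde M_i$ evaluated at $y^{\oplus j}$. Both $\|\tilde M_i+a\|_2$ and $\|\tilde M'_i-a\|_2$ are $\lesssim\gamma a$. Given $S_{A\setminus i}$, Bayes' rule shows that the values of $\Lambda_{A\cup i}$ for $S_i=\pm1$ are
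\[
\Lambda^\pm=\Lambda_{A\setminus i}\frac{1\pm\tilde M_i'}{1\pm\tilde M_i}.
\]
Put $\zeta=\frac12(1-\tilde M_i^2)(\Lambda^+-\Lambda^-)=\Lambda_{A\setminus i}(\tilde M_i'-\tilde M_i)$. For small $\gamma$ we have $\E\zeta\ge a$ and $\|\zeta\|_2\lesssim a$.

Outside an event of probability $\OO(\gamma^2)$, both values of $S_i$ have conditional probability $\gtrsim1$, and
\[
|\log(\Lambda^+/\Lambda^-)|\le4\lambda+\tau\le4\mu-3\tau .
\]
Outside a further event of probability $\OO(\upsilon)$, both $d(\Lambda^+)$ and $d(\Lambda^-)$ are below a small constant. Here we use $\E\,d(\Lambda_{A\cup i})\le2\,\E\,d(\Lambda_A)$. Since $\log(\Lambda_1/\Lambda_0)=4\mu$, the points $\Lambda^\pm$ then lie in the same outer quarter, where $\phi$ has slope one. As $\phi$ is $1$-Lipschitz,
\begin{align*}
\E\big[\phi(\Lambda_A)(S_i-\tilde M_i)\big]&=(1-\epsilon)\,\E\Big[\tfrac12(1-\tilde M_i^2)\big(\phi(\Lambda^+)-\phi(\Lambda^-)\big)\Big]\\
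&\ge(1-\epsilon)\Big(\E\zeta-\|\zeta\|_2\,\OO\big(\sqrt{\gamma^2+\upsilon}\big)\Big)\ge a/4 .
\end{align*}
Sum over $i\in T$, and use Cauchy--Schwarz and~\eqref{eq:deg}. We get $ak\lesssim\sqrt{\upsilon k}$, that is, $a^2k\lesssim\upsilon$.

\section{Proof of Lemma~\ref{lem:sep}}
\label{app:sep}

Let $W\sim\mathrm{Binomial}(k,\delta)$. By Feinstein's lemma~\cite{fein54}, there is a code with $M$ words of length $k$ and maximal error probability at most $\Pr(kC-2\mu(W-k\delta)\le\log(kM))+1/k$. For $1\le z\le2\sqrt{\log k}$, the binomial tail at $z$ standard deviations is at most a constant times the Gaussian tail~\cite[Ch.~VII]{feller}. So for such $z$,
\begin{equation}\label{eq:feinstein}
\log M\le kC-z\sqrt{Vk}-\log k\quad\text{permits error probability}\quad\OO(e^{-z^2/2}/z+1/k).
\end{equation}

Take $k=n$, $z^2=\log n+4\log\log n$ and $t=nC-z\sqrt{Vn}-5\log n$. Write $R=\log2-h_b$, and define $D_0<1/2$ by $mR(D_0)=t$. Let $q\le1/2$ be the probability that a uniform word lies within distance $mD_0$ of a given word. We claim that $q\gtrsim t^{-3/2}e^{-t}$.

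By Stirling's formula, $2^{-m}\binom ml\gtrsim m^{-1/2}e^{-mR(l/m)}$. If $D_0\le1/3$, then $m\lesssim t$, and $l=\lfloor mD_0\rfloor$ has $mR(l/m)\le t+\log(em)$. This single term suffices. If $D_0>1/3$, consider the integers $l\in[mD_0-2\sqrt{m/t},\,mD_0]$. There are at least $\sqrt{m/t}$ of them. On this range $|R'(l/m)|\lesssim\sqrt{t/m}$, so each has $mR(l/m)\le t+\OO(1)$. This proves the claim.

Draw $\lceil n^3e^t\rceil$ independent uniform words. Using the channel code~\eqref{eq:feinstein}, send the index of the first word within distance $mD_0$ of $S$, or the index $1$ if there is none. The probability that no such word exists or that channel decoding fails is at most $\eta$, where $\eta\asymp n^{-1/2}\log^{-5/2}n$.

Let $\bar a\ge1-2D_0$ be the mean normalized correlation with $S$ of a uniform word conditioned to lie in the ball. A word conditioned to lie outside it has mean correlation $-\bar aq/(1-q)\ge-\bar a$, and an unconditioned word has mean correlation zero. Given the transmitted index, the decoded index is independent of $S$ and the source codebook. Hence some codebook achieves $1-2D\ge(1-2\eta)(1-2D_0)$.

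Finally, $R(\frac{1-x}2)=\sum_{l\ge1}\frac{x^{2l}}{2l(2l-1)}$ and $1-(1-2\eta)^{2l}\le\min\{1,4l\eta\}$. These give $mR(D)\ge t\,(1-\OO(\eta\log\frac1\eta))$. Therefore
\[
\Gamma^*\le z\sqrt{Vn}+5\log n+\OO\big(n\eta\log\tfrac1\eta\big)=(1+\OO(\varepsilon_n))\sqrt{Vn\log n}.
\]

\end{document}
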